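\documentclass[letterpaper,12pt,reqno]{amsart}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,tikz-cd}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tri}{\ol{\nabla}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\pp}{\mathbin{\Box}}
\newcommand{\pj}{\boxast}
\newcommand{\lifts}{\boxslash}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\IsoHorn}{\mathsf{IsoHorn}}
\newcommand{\Bdry}{\mathsf{Bdry}}
\newcommand{\Mono}{\mathsf{Mono}}
\newcommand{\Wide}{\mathsf{Wide}}

\begin{document}

\title[Iso-horns and joins]{A proof by joins of the iso-horn characterization of the fibrant objects in the minimal model structure}
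\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Feller's theorem that iso-horns detect fibrancy in the minimal model structure on simplicial sets. Once the iso-horn inclusions are written as pushout-joins, the difficult direction follows by induction from a two-step factorization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Simplicial sets carry many homotopy theories. The two best known, those of Kan complexes and of quasi-categories, are given by \emph{Cisinski model structures}: cofibrantly generated model structures with the monomorphisms as cofibrations. Among all Cisinski model structures there is one with the fewest weak equivalences, and so with the most fibrant objects \cite{Cisinski:Asterisque}. It is called the \emph{minimal model structure}.

General theory describes its fibrant objects by a homotopy extension property. Let $J$ be the nerve of the free-living isomorphism, and write
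\[
e\colon\{0\}\hookrightarrow J,\qquad b_n\colon\partial\Delta[n]\hookrightarrow\Delta[n].
\]
The fibrant objects are those with lifts against all of the pushout-products $e\pp b_n$. Feller \cite{Feller:minimal} found test maps which are much closer to ordinary horn inclusions. His \emph{isoplexes} are the nerves of the categories obtained from $0\to\cdots\to n$ by inverting one arrow $i\to i+1$. The corresponding \emph{iso-horn} is the union of the faces opposite to the vertices other than $i$.

\begin{thm*}[Feller; Thm.~\ref{thm:main} below]
The fibrant objects of the minimal model structure are exactly the simplicial sets in which every iso-horn has a filler.
\end{thm*}

The purpose of this paper is to give a simpler proof. We obtain the strong form of the result, as in \cite{Feller:minimal}: the maps $e\pp b_n$, the iso-horn inclusions, and Feller's more general \emph{widened inclusions} all generate the same saturated class.

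Iso-horn inclusions are retracts of the maps $e\pp b_n$, which settles one direction. The work lies in building $e\pp b_n$ out of iso-horns, and our idea is to do so with joins. The boundary inclusion $b_n$ is the pushout-join $b_0\pj\cdots\pj b_0$, with one factor for each vertex. Replacing a single factor by $e$ gives
\[
b_0\pj\cdots\pj b_0\pj e\pj b_0\pj\cdots\pj b_0,
\]
and these maps are precisely the iso-horn inclusions. For formal reasons, the saturated class they generate is then closed under pushout-join with any monomorphism. On the other hand, the cylinder on a simplex is itself a join:
\[
J\times\Delta[n]\cong J\star(J\times\Delta[n-1]).
\]
This splits $e\pp b_n$ into a pushout of $b_0\pj(e\pp b_{n-1})$ followed by a map of the form $e\pj g$, and the theorem follows by induction. For $n=1$ the two steps add edges as follows, where each column is a copy of $J$:
\[
\begin{tikzcd}
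\bullet\ar[r]\ar[d,leftrightarrow] & \bullet\ar[d,leftrightarrow]\\
\bullet & \bullet
\end{tikzcd}
\quad\hookrightarrow\quad
\begin{tikzcd}
\bullet\ar[r]\ar[dr]\ar[d,leftrightarrow] & \bullet\ar[d,leftrightarrow]\\
\bullet & \bullet
\end{tikzcd}
\quad\hookrightarrow\quad
\begin{tikzcd}
\bullet\ar[r]\ar[dr]\ar[d,leftrightarrow] & \bullet\ar[d,leftrightarrow]\\
\bullet\ar[r]\ar[ur] & \bullet
\end{tikzcd}
\]

The only earlier proof that we know of is the original one \cite[Secs.~4--5]{Feller:minimal}. It establishes an isomorphism for iterated widenings, uses it to reduce to inclusions widened at one vertex, restricts to so-called narrow vertices, and then attaches iso-horns along a skeletal filtration. The two formulas above replace these four steps. In particular, we never have to identify the non-degenerate simplices of a cylinder or a widening. From Feller we keep the definitions, the retraction in Lemma~\ref{lem:retract}, and the general idea of treating one vertex at a time, but no result of his is assumed.

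The calculus of pushout-joins is due to Joyal \cite{Joyal:published}. Our Lemma~\ref{lem:ideal} is modeled on his observation that the pushout-join of a horn inclusion with a boundary inclusion is a horn inclusion, and on the use he makes of it; see \cite[Tags 018N and 018J]{Kerodon}. Feller applies the same calculus to 2-Segal horns in \cite{Feller:quasi}.

\subsection{Outline}

Sections~\ref{sec:background} and~\ref{sec:known} collect standard material, including the description of the fibrant objects by pushout-products. Section~\ref{sec:wide} defines widened inclusions and iso-horns and gives the easy direction. The new argument consists of Lemma~\ref{lem:ideal} and Proposition~\ref{prop:induction} in Section~\ref{sec:main}.

\section{Background}\label{sec:background}

Here we fix notation and state the general facts on which the proof relies.

\subsection{Nerves of preorders}

A simplex in the nerve $NP$ of a preordered set $P$ is a sequence $v_0\leq\cdots\leq v_m$ in $P$. Thus $\Delta[n]=N[n]$, and $\partial\Delta[n]$ consists of the sequences which miss some element of $[n]$. We have $J=N\bI$, where $\bI=\{0,1\}$ with $0\leq 1$ and $1\leq 0$. Every finite non-empty sequence of zeros and ones is a simplex of $J$, so a map $Y\to J$ is the same thing as a function $Y_0\to\{0,1\}$.

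\subsection{Saturated classes}

We write $f\lifts p$ if $p$ has the right lifting property with respect to $f$, and we say that $X$ \emph{has lifts against} $f$ if $f\lifts(X\to\ast)$. The \emph{saturated class} $\ol{\mcS}$ generated by a class of maps $\mcS$ is its closure under pushouts, transfinite composites, and retracts. A map with the right lifting property for $\mcS$ has it for $\ol{\mcS}$. Conversely, if $\mcS$ is a set and $f\lifts p$ for every such map $p$, then $f\in\ol{\mcS}$ by the small object argument. The set $\Bdry=\{b_n\}_{n\geq0}$ generates the class $\Mono$ of all monomorphisms.

\subsection{Pushout-products and pushout-joins}

An $m$-simplex of the \emph{join} $X\star Y$ is a pair $(x,y)\in X_k\times Y_l$ with $k,l\geq-1$ and $k+l=m-1$. Here every simplicial set, including $\varnothing$, is given a single \emph{empty simplex} in dimension $-1$. The join is associative with unit $\varnothing$, so it contains $X$ and $Y$ as subcomplexes. Concatenation of sequences identifies $NP\star NQ$ with the nerve of the preorder obtained by placing all of $P$ strictly below all of $Q$.

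The \emph{pushout-product} and \emph{pushout-join} of $f\colon A\hookrightarrow B$ and $g\colon C\hookrightarrow D$ are the inclusions
\begin{align*}
f\pp g&\colon (A\times D)\cup(B\times C)\hookrightarrow B\times D,\\
f\pj g&\colon (A\star D)\cup(B\star C)\hookrightarrow B\star D.
\end{align*}
Call a simplex of $B$ \emph{new} for $f$ if it does not lie in $A$; the empty simplex is never new. By definition,
\begin{equation}\label{eq:new}
(x,y)\text{ is new for }f\pj g\iff x\text{ is new for }f\text{ and }y\text{ is new for }g.
\end{equation}
It follows that $\pj$ is associative. Since the new simplices of $b_n$ are those containing every vertex, it also follows that
\begin{equation}\label{eq:boundary}
b_n\cong b_0^{\pj(n+1)}.
\end{equation}
The next lemma is a well-known consequence of adjointness.

\begin{lem}\label{lem:formal}
Let $\odot$ be either $\pp$ or $\pj$. For sets of monomorphisms $\mcS$ and $\mcT$, we have $\ol{\mcS}\odot\ol{\mcT}\subseteq\ol{\mcS\odot\mcT}$.
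\end{lem}

\begin{proof}
Fix $f\colon A\hookrightarrow B$ and $p\colon X\to Y$. Then $(f\pp g)\lifts p$ if and only if
\[
g\lifts\bigl(X^B\to X^A\times_{Y^A}Y^B\bigr).
\]
For joins we use the slices $X_{u/}$ of \cite{Joyal:published}: given $u\colon B\to X$, maps $D\to X_{u/}$ correspond naturally to maps $B\star D\to X$ extending $u$. Sorting lifting problems by their restriction to $B$, we see that $(f\pj g)\lifts p$ if and only if
\begin{equation}\label{eq:slice}
g\lifts\bigl(X_{u/}\to X_{uf/}\times_{Y_{puf/}}Y_{pu/}\bigr)\quad\text{for all }u\colon B\to X.
\end{equation}
In both cases, the monomorphisms $g$ with $(f\odot g)\lifts p$ form a saturated class. The same holds in the variable $f$, using slices on the other side. So if $p$ has the right lifting property for $\mcS\odot\mcT$, it has it for $\mcS\odot\ol{\mcT}$, and then for $\ol{\mcS}\odot\ol{\mcT}$.
\end{proof}

\subsection{Model structures}

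We quote two results, which are needed only in Section~\ref{sec:known}. Let $d$ denote the inclusion $\{0\}\sqcup\{1\}\hookrightarrow J$.

\begin{thm}[{\cite[Thm.~2.4.19]{Cisinski:Cambridge}, for the cylinder $J\times-$}]\label{thm:cisinski}
Let $\Lambda$ be a set of monomorphisms. Suppose that $\ol{\Lambda}$ contains $(\{\varepsilon\}\hookrightarrow J)\pp\Mono$ for $\varepsilon=0,1$, and that it contains $d\pp\ol{\Lambda}$. Then the simplicial sets with lifts against $\Lambda$ are the fibrant objects of a Cisinski model structure.
\end{thm}

\begin{prop}[{\cite[Prop.~E.1.10]{Joyal:theory}}]\label{prop:joyal}
Let $\mathcal{M}$ and $\mathcal{M}'$ be model structures on one category with the same cofibrations. If all $\mathcal{M}'$-fibrant objects are $\mathcal{M}$-fibrant, then all weak equivalences of $\mathcal{M}$ are weak equivalences of $\mathcal{M}'$.
\end{prop}

\section{The fibrant objects in terms of pushout-products}\label{sec:known}

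Our starting point is the same as Feller's. We include the standard derivation for completeness; compare \cite[Sec.~3]{Feller:minimal}. Put $\mcA=e\pp\Bdry$. Lemma~\ref{lem:formal} gives
\begin{equation}\label{eq:mono}
e\pp\Mono\subseteq\ol{\mcA}.
\end{equation}

\begin{prop}\label{prop:known}
The minimal model structure exists, and its fibrant objects are the simplicial sets with lifts against $\mcA$.
\end{prop}

\begin{proof}
The set $\mcA$ satisfies the first hypothesis of Theorem~\ref{thm:cisinski} by \eqref{eq:mono} and the symmetry of $J$. It satisfies the second by Lemma~\ref{lem:formal}, since $d\pp(e\pp b_n)\cong e\pp(d\pp b_n)$ lies in $\ol{\mcA}$. So there is a Cisinski model structure with the stated fibrant objects.

By Proposition~\ref{prop:joyal}, it is minimal provided that $e\pp b_n$ is a trivial cofibration in every Cisinski model structure. A projection $J\times Y\to Y$ has the right lifting property for all monomorphisms, because functions to $\{0,1\}$ can always be extended. It is thus a weak equivalence, and its section $\{0\}\times Y\hookrightarrow J\times Y$ is a trivial cofibration. In
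\[
\{0\}\times\Delta[n]\hookrightarrow(\{0\}\times\Delta[n])\cup(J\times\partial\Delta[n])\hookrightarrow J\times\Delta[n],
\]
the composite is such a section and the first map is a pushout of one. By 2-out-of-3, the second map $e\pp b_n$ is a trivial cofibration.
\end{proof}

\section{Widened inclusions and iso-horns}\label{sec:wide}

This section follows \cite{Feller:minimal} and supplies the easy direction of the theorem.

\begin{defn}
Let $X\subseteq Y$ be simplicial sets and let $\nu\subseteq Y_0$. The \emph{widening} $W_\nu(Y)\subseteq J\times Y$ consists of the simplices having no vertex $(1,v)$ with $v\notin\nu$. The inclusion $X\hookrightarrow Y$ \emph{widened at $\nu$} is
\[
(\{0\}\times Y)\cup W_{\nu\cap X_0}(X)\hookrightarrow W_\nu(Y).
\]
Such maps are called \emph{widened inclusions}, and they form the class $\Wide$.
\end{defn}

\begin{defn}
For $0\leq i<n$, the \emph{iso-horn inclusion} $\bV_i[n]\hookrightarrow\tri_i[n]$ is $b_{n-1}$ widened at $\{i\}$. These maps form the set $\IsoHorn$.
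\end{defn}

Explicitly, write $j$ for $(0,j)$ and $i'$ for $(1,i)$. The isoplex $\tri_i[n]$ is the nerve of the preorder
\begin{equation}\label{eq:isoplex}
0\to\cdots\to i-1\to(i\rightleftarrows i')\to i+1\to\cdots\to n-1.
\end{equation}
A simplex lies outside $\bV_i[n]$ when it contains $i'$ and projects onto all of $[n-1]$, that is, when it contains $i'$ and every $j\in[n-1]$ with $j\neq i$. This agrees with the description by faces in the introduction.

\begin{lem}\label{lem:retract}
We have $\IsoHorn\subseteq\Wide\subseteq\ol{\mcA}$.
\end{lem}

\begin{proof}
Given $X\subseteq Y$ and $\nu$, let $r\colon J\times Y\to J\times Y$ be the unique map over $Y$ which sends the vertex $(1,v)$ to $(0,v)$ for $v\notin\nu$ and fixes all other vertices. It is a retraction onto $W_\nu(Y)$, and it carries $L=(\{0\}\times Y)\cup(J\times X)$ into itself. The widened inclusion is $L\cap W_\nu(Y)\hookrightarrow W_\nu(Y)$, so it is a retract of $L\hookrightarrow J\times Y$. The latter map is in $\ol{\mcA}$ by \eqref{eq:mono}.
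\end{proof}

\section{The fibrant objects in terms of iso-horns}\label{sec:main}

It remains to prove that $\mcA\subseteq\ol{\IsoHorn}$. We first express the iso-horn inclusions as pushout-joins.

\begin{lem}\label{lem:ideal}
For $0\leq i<n$ there is an isomorphism
\begin{equation}\label{eq:isohorn}
\bigl(\bV_i[n]\hookrightarrow\tri_i[n]\bigr)\;\cong\;b_0^{\pj i}\pj e\pj b_0^{\pj(n-1-i)},
\end{equation}
where zeroth powers are omitted. Consequently, if $f\in\ol{\IsoHorn}$ and $g$ is any monomorphism, then $f\pj g$ and $g\pj f$ are in $\ol{\IsoHorn}$.
\end{lem}

\begin{proof}
Both codomains are the nerve of \eqref{eq:isoplex}. The new simplices of $b_0$ are those containing its only vertex, and the new simplices of $e$ are those containing the vertex $1$. By \eqref{eq:new}, a simplex is therefore new for the right-hand side exactly when it contains $i'$ and every $j\in[n-1]$ with $j\neq i$. These are the simplices outside $\bV_i[n]$, which proves \eqref{eq:isohorn}.

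By \eqref{eq:boundary} and \eqref{eq:isohorn}, the pushout-join of an iso-horn inclusion and a boundary inclusion, in either order, is again an iso-horn inclusion. Since $\ol{\Bdry}=\Mono$, Lemma~\ref{lem:formal} gives the last claim.
\end{proof}

\begin{prop}\label{prop:induction}
For every $n\geq0$, the map $e\pp b_n$ is in $\ol{\IsoHorn}$.
\end{prop}

\begin{proof}
We use induction on $n$. The map $e\pp b_0\cong e$ is the iso-horn inclusion $\bV_0[1]\hookrightarrow\tri_0[1]$. For $n\geq1$, identify $\Delta[n-1]$ with the face of $\Delta[n]$ on the vertices $1,\ldots,n$, and put
\[
A=J\times\partial\Delta[n-1],\qquad K=A\cup(\{0\}\times\Delta[n-1]),\qquad B=J\times\Delta[n-1].
\]
Thus $A\subseteq K\subseteq B$, and $K\hookrightarrow B$ is $e\pp b_{n-1}$.

In the preorder $\bI\times[n]$, the two elements over $0\in[n]$ lie strictly below all the others. Hence $J\times\Delta[n]=J\star B$: a simplex is a pair $(x,y)$, where $x$ lists its vertices over $0$ and $y$ lists the rest. Its projection to $\Delta[n]$ misses a vertex exactly when $x$ is empty or $y$ is a possibly empty simplex of $A$. Therefore
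\[
J\times\partial\Delta[n]=B\cup(J\star A),\qquad\text{while}\qquad \{0\}\times\Delta[n]=\{0\}\star(\{0\}\times\Delta[n-1]).
\]
Taking the union, and using $\{0\}\star A\subseteq J\star A$, we find that $e\pp b_n$ is the composite
\[
B\cup(\{0\}\star K)\cup(J\star A)\;\hookrightarrow\;(\{0\}\star B)\cup(J\star A)\;\hookrightarrow\;J\star B.
\]
The second map is $e\pj(A\hookrightarrow B)$. The first map adjoins the subcomplex $\{0\}\star B$, which meets the domain in
\[
B\cup(\{0\}\star K)\cup(\{0\}\star A)=B\cup(\{0\}\star K).
\]
So it is a pushout of $B\cup(\{0\}\star K)\hookrightarrow\{0\}\star B$, which is $b_0\pj(e\pp b_{n-1})$. By Lemma~\ref{lem:ideal} and the inductive hypothesis, both maps are in $\ol{\IsoHorn}$.
\end{proof}

\begin{thm}\label{thm:main}
We have $\ol{\IsoHorn}=\ol{\Wide}=\ol{\mcA}=\ol{e\pp\Mono}$. In particular, these conditions on a simplicial set $X$ are equivalent:
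\begin{enumerate}
\item $X$ is a fibrant object of the minimal model structure;
\item $X$ has lifts against all widened inclusions;
\item $X$ has lifts against all iso-horn inclusions.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:retract} and Proposition~\ref{prop:induction} give $\ol{\IsoHorn}\subseteq\ol{\Wide}\subseteq\ol{\mcA}\subseteq\ol{\IsoHorn}$, and \eqref{eq:mono} gives $\ol{\mcA}=\ol{e\pp\Mono}$. Now apply Proposition~\ref{prop:known}.
\end{proof}

We end with a by-product of the argument.

\begin{rmk}
If $X$ is fibrant in the minimal model structure, then so is its slice $X_{u/}$ under any map $u\colon B\to X$. Indeed, by Lemma~\ref{lem:ideal}, $X$ has lifts against $(\varnothing\hookrightarrow B)\pj g$ for each iso-horn inclusion $g$. By \eqref{eq:slice} this gives $g\lifts(X_{u/}\to X)$, and hence $g\lifts(X_{u/}\to\ast)$. The symmetric argument shows that $X_{/u}$ is fibrant.
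\end{rmk}

\end{document}
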